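\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Classification under global product structure]{On the classification of Anosov diffeomorphisms with global product structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
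We prove that an Anosov diffeomorphism is topologically conjugate to an infranilmanifold automorphism if and only if it has global product structure and stretches every nontrivial free homotopy class of loops exponentially. No pinching, no restriction on dimensions and no estimate on the product structure are needed. The same proof replaces the polynomial product structure in Hammerlindl's theorem \cite{ham14} by a polynomial bound on the distortion of the unstable leaves alone. It also shows that global product structure suffices by itself when the fundamental group is virtually solvable or locally indicable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold. A $C^1$ diffeomorphism $f$ of $M$ is \textit{Anosov} if there are an invariant splitting $TM=E^s\oplus E^u$ and constants $C>0$, $\lambda_0>1$ with
\[
\|Df^n|_{E^s}\|\le C\lambda_0^{-n},\qquad \|Df^{-n}|_{E^u}\|\le C\lambda_0^{-n}\qquad (n\ge0).
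\]
We call $f$ \textit{algebraic} if it is topologically conjugate to a hyperbolic automorphism of an infranilmanifold. The Anosov--Smale conjecture predicts that this is always the case.

Lift the stable and unstable foliations to the universal cover $\widetilde M$. We say that $f$ has \textit{global product structure} if each lifted stable leaf meets each lifted unstable leaf exactly once. Algebraic diffeomorphisms have this property. The conjecture therefore splits into two halves: to establish global product structure, and to deduce the classification from it.

The first half is known in codimension one \cite{fra70,new70} and under pinching conditions \cite{bri77,nek20}. For smooth transitive uniformly quasiconformal diffeomorphisms it is due to Kalinin and Sadovskaya \cite{ks03} when the distributions have dimension at least three, and Zhang \cite{zha23} treated two-dimensional distributions. In each case the extra hypothesis is used again in the second half. The general result on the second half is the following, where $\dist$ is the distance in $\widetilde M$ and $\dist_u,\dist_s$ are the distances along leaves.

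\begin{theorem}[Brin--Manning \cite{bm81}, Hammerlindl \cite{ham14}; see also Nekrashevych \cite{nek20}]\label{known}
Let $f$ be an Anosov diffeomorphism with global product structure.
\begin{enumerate}[(a)]
\item If $\pi_1(M)$ is virtually nilpotent, then $f$ is algebraic.
\item $f$ is algebraic if and only if there is a polynomial $P$ such that, for all $x,y\in\widetilde M$, the point $z=W^u(x)\cap W^s(y)$ satisfies
\[
\dist_u(x,z)+\dist_s(y,z)\le P(\dist(x,y)).
\]
\end{enumerate}
\end{theorem}

The polynomial bound in (b) gives polynomial growth of $\pi_1(M)$, and Gromov's theorem \cite{gro81} then reduces (b) to (a). Hammerlindl left open whether global product structure suffices by itself. The difficulty is that it says nothing about how far away two leaves meet.

In this paper we prove the classification with no bound at all on the position of the intersection point. Let $\|\gamma\|$ be the least length of a loop in the free homotopy class $\gamma$. We say that $f$ \textit{stretches $\gamma$ exponentially} if
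\[
\limsup_{|n|\to\infty}\frac1{|n|}\log\|f_*^n\gamma\|>0 .
\]
This depends only on the homotopy class of $f$, and the rate may depend on $\gamma$.

\begin{theorem}\label{main}
For an Anosov diffeomorphism $f$ of $M$, the following are equivalent.
\begin{enumerate}[(1)]
\item $f$ is algebraic.
\item $f$ has global product structure and stretches every nontrivial free homotopy class exponentially.
\item $f$ has global product structure, and there is a polynomial $P$ with $\dist_u(x,y)\le P(\dist(x,y))$ whenever $x,y\in\widetilde M$ lie on the same unstable leaf.
\item $f$ has global product structure, and every infinite finitely generated subgroup of $\pi_1(M)$ has a finite index subgroup with infinite abelianization.
\end{enumerate}
\end{theorem}

The condition on $\pi_1(M)$ in (4) holds for all virtually solvable groups and all locally indicable groups. On such manifolds the Anosov--Smale conjecture is thus equivalent to its first half. In the dimension considered in \cite{zha23}, a single loop is enough:

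\begin{corollary}\label{two}
Let $f$ be an Anosov diffeomorphism with global product structure and with $\dim E^u=2$ or $\dim E^s=2$. If $f$ stretches some free homotopy class exponentially, or if some finite cover of $M$ has positive first Betti number, then $f$ is algebraic.
\end{corollary}

Theorem \ref{main} follows from a dichotomy that holds with no assumption beyond global product structure.

\begin{theorem}\label{dichotomy}
Let $f$ be an Anosov diffeomorphism with global product structure. If $f$ is not algebraic, then there are a lift $F$ of a positive power of $f$ and an infinite finitely generated subgroup $\Delta\le\pi_1(M)$, normalized by $F$, such that:
\begin{enumerate}[(i)]
\item every finite index subgroup of $\Delta$ has finite abelianization;
\item for each $\gamma\in\Delta$, the word length of $F^n\gamma F^{-n}$ in $\Delta$ is $e^{o(|n|)}$;
\item two distinct points $x,x'$ of some unstable leaf of $\widetilde M$ satisfy $\dist(F^nx,F^nx')\le e^{o(n)}$ as $n\to+\infty$.
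\end{enumerate}
\end{theorem}

\begin{remark}
We do not know how to exclude this alternative in general. So we do not prove that global product structure alone implies that $f$ is algebraic, and we make no claim about the first half of the conjecture.
\end{remark}

The key ingredient is a counting argument that takes the place of polynomial growth. Exponential stretching gives an invariant pseudo-metric on the space of stable leaves. By global product structure, any finite configuration of stable leaves can be copied near every point of every unstable leaf, at every scale. We have no control on the size of the copies. But when copies at successive scales are combined, their sizes sum as a geometric series, while the numbers of points multiply. Unstable leaves have finite box dimension, so the size of a separated configuration is bounded, and the quotient metric space is locally compact.

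As in \cite{gro81}, the solution of Hilbert's fifth problem then gives a Lie group. From it we obtain a factor onto a hyperbolic toral automorphism, and we continue by induction on its fibers. The fibers need not be manifolds, so we work in a class of spaces modeled on the splittable Smale spaces of \cite{nek20}.

\medskip

\noindent\textbf{Organization of this paper.} Section 2 introduces this class of spaces. Section 3 constructs the pseudo-metric and contains the counting argument. Section 4 restricts the linear representations of the fundamental group. Section 5 studies the toral factor and its fibers. The results above are proved in Section 6.

\section{Some preliminaries}

\begin{definition}
A \textit{product system} $\X$ consists of the following data.
\begin{itemize}
\item A product $X=U\times S$ of two nonempty, connected, locally connected, locally compact, separable metrizable spaces.
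\item A group $\Gamma$ acting freely, properly discontinuously and cocompactly on $X$, and a homeomorphism $F$ of $X$ normalizing $\Gamma$. Both $F$ and the elements of $\Gamma$ are products of a homeomorphism of $U$ and a homeomorphism of $S$.
\item A number $\lambda>1$, a compatible metric $d_s$ on $U$ for each $s\in S$, and a compatible metric $d_u$ on $S$ for each $u\in U$.
\end{itemize}
We require two properties.
\begin{enumerate}
\item[(P1)] The map $(u,u',s)\mapsto((u,s),d_s(u,u'))\in X\times[0,\infty)$ is continuous and proper, and likewise for $d_u$.
\item[(P2)] Both families of metrics are $\Gamma$-invariant, and
\[
d_{Fs}(Fu,Fu')=\lambda\, d_s(u,u'),\qquad d_{Fu}(Fs,Fs')=\lambda^{-1}d_u(s,s').
\]
\end{enumerate}
\end{definition}

The sets $U\times\{s\}$ and $\{u\}\times S$ are the \textit{unstable} and \textit{stable leaves}. For $x=(u,s)$ we write $B^u(x,r)=\{u'\in U: d_s(u,u')\le r\}$. We put $\phi(\gamma)=F\gamma F^{-1}$ and $G=\Gamma\rtimes_\phi\Z$. Exchanging $U$ and $S$ and inverting $F$ gives the \textit{inverse system}. Replacing $\Gamma$ by a $\phi$-invariant subgroup of finite index also gives a product system. Since $X$ is connected, $\Gamma$ is finitely generated.

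A subset of $X\times X$ is called \textit{bounded} if it is covered by the $\Gamma$-translates of a compact set. By (P1), the pairs lying on one leaf at distance at most $r$ form a bounded set.

\begin{lemma}\label{anosov}
An Anosov diffeomorphism with global product structure defines a product system with $X=\widetilde M$, $\Gamma=\pi_1(M)$ and $F$ a lift of $f$.
\end{lemma}

\begin{proof}
Let $U$ and $S$ be the unstable and stable leaves of a point of $\widetilde M$. Projection along the two foliations identifies $\widetilde M$ with $U\times S$, and $F$ and $\Gamma$ act by product maps. Fix $1<\lambda<\lambda_0$ and set
\[
d_s(u,u')=\sum_{n\in\Z}\lambda^{-n}\min\{1,\dist(F^n(u,s),F^n(u',s))\}.
\]
Define $d_u$ in the same way with weights $\lambda^n$. The leafwise distance is locally bounded as a function of $(u,u',s)$, so the series converges locally uniformly. It defines compatible metrics satisfying (P2). If $d_s(u,u')<\lambda^n$, then $\dist(F^{-n}(u,s),F^{-n}(u',s))<1$, which gives properness.
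\end{proof}

From now until Section 6, $\X$ is an arbitrary product system, and $f$ is the homeomorphism of $X/\Gamma$ induced by $F$. We fix a compact set $K\subset X$ with $\Gamma K=X$.

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item $\Gamma$ acts freely on $U$, and every orbit is dense.
\item There is $N_0$ such that, for all $s\in S$ and $k\in\Z$, every set of $d_s$-diameter at most $\lambda^{k+1}$ is covered by $N_0$ sets of $d_s$-diameter at most $\lambda^k$.
\item $f$ is expansive. In particular its topological entropy is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $R$ be the maximum of $d_s(u,u')$ over $(u,s),(u',s')\in K$. Every ball $B^u(x,R)$ meets every $\Gamma$-orbit in $U$. Applying $F^{-n}$, the same holds for balls of radius $R\lambda^{-n}$, so orbits are dense.

If $\gamma u=u$, then $x=(u,s)$ and $\gamma x$ lie on one stable leaf. Thus the distance along the stable leaf from $F^nx$ to $\phi^n(\gamma)F^nx$ tends to zero. The action on $X$ is free, proper and cocompact, so $\phi^n(\gamma)=1$ for large $n$.

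(b) For $k=0$ this follows from (P1) and cocompactness. The other cases follow from (P2).

(c) By uniform continuity of $f^{\pm1}$, two orbits that stay sufficiently close lift to orbits of points $x=(u,s)$ and $x'=(u',s')$ for which $\{(F^nx,F^nx'):n\in\Z\}$ is bounded. Then $\lambda^nd_s(u,u')$ and $\lambda^{-n}d_u(s,s')$ are bounded in $n$, so $x=x'$.
\end{proof}

We now define the growth rates of $\X$. Fix a word length $|\cdot|$ on $\Gamma$ and a set $\Omega\subset K$ meeting each $\Gamma$-orbit once. Put
\[
\rho(\gamma x,\gamma'x')=|\gamma^{-1}\gamma'|\qquad(x,x'\in\Omega).
\]
This is a $\Gamma$-invariant pseudo-metric on $X$, and a set of pairs is bounded exactly when $\rho$ is bounded on it. It need not be continuous, but there is $c_0\ge1$ such that every point has a neighborhood of $\rho$-diameter at most $c_0$. For $n\in\Z$ let
\[
a_n=\max\big(\{1\}\cup\{\rho(F^nx,F^nx'):\rho(x,x')\le1\}\big)<\infty.
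\]
By the triangle inequality,
\begin{equation}\label{lip}
\rho(F^nx,F^nx')\le a_n\max\{1,\rho(x,x')\}.
\end{equation}
Hence $a_{n+m}\le a_na_m$, and the limits $\mu_\pm=\lim_{n\to+\infty}a_{\pm n}^{1/n}\ge1$ exist.

\section{Invariant pseudo-metrics}

A \textit{dilated pseudo-metric} is a nonzero, continuous, $\Gamma$-invariant pseudo-metric $D$ on $U$ such that $D(Fu,Fu')=\theta D(u,u')$ for some constant $\theta>1$. Unlike $d_s$, it does not depend on the choice of an unstable leaf. We construct one by rescaling the word metric along the iterates of $F$, as is done for automorphisms of hyperbolic groups in \cite{pau97}.

\begin{proposition}\label{exist}
If $\mu_+>1$, then there is a dilated pseudo-metric.
\end{proposition}

\begin{proof}
Fix $1<\theta<\nu<\mu_+$. Since $a_n/\nu^n\to\infty$, there are infinitely many $n\ge1$ such that $a_{n-k}\le\nu^{-k}a_n$ for all $0\le k\le n$. Let $\omega$ be a nonprincipal ultrafilter on the set of these $n$, and put
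\[
D_0(x,x')=\lim_\omega\frac{\rho(F^nx,F^nx')}{a_n}.
\]
This is a $\Gamma$-invariant pseudo-metric on $X$. By \eqref{lip},
\begin{equation}\label{decay}
D_0(x,x')\le\nu^{-k}\max\{1,\rho(F^kx,F^kx')\}\qquad(k\ge0).
\end{equation}
Given $x$ and $k$, the right side is at most $c_0\nu^{-k}$ for $x'$ near $x$. So $D_0$ is continuous. If $x,x'$ lie on one stable leaf, then $\rho(F^kx,F^kx')$ is bounded for $k\ge0$, and $D_0(x,x')=0$. Thus $D_0$ descends to $U$.

To see that $D_0\ne0$, choose pairs $(x_n,x_n')$ in a fixed compact set with $\rho(F^nx_n,F^nx_n')=a_n$. Let $(x,x')$ be their $\omega$-limit. For each $k$ and $\omega$-almost all $n$ we have $\rho(F^kx_n,F^kx)\le c_0$, and hence $\rho(F^nx_n,F^nx)\le c_0\nu^{-k}a_n$. The same holds for $x'$. So $D_0(x,x')\ge1-2c_0\nu^{-k}$ for every $k$.

Finally set
\[
D(u,u')=\sum_{k\in\Z}\theta^{-k}\min\{1,D_0(F^ku,F^ku')\}.
\]
By \eqref{decay}, $D_0(F^{-k}x,F^{-k}x')\le\nu^{-k}\max\{1,\rho(x,x')\}$ for $k\ge0$. So the series converges locally uniformly, and $D$ is a dilated pseudo-metric.
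\end{proof}

For the rest of this section, let $D$ be any dilated pseudo-metric, with factor $\theta$. Let $Y$ be the associated metric space and $\pi:U\to Y$ the projection. The next lemma is where the global product structure enters.

\begin{lemma}\label{copy}
For any $u_0,u_1,\dots,u_N\in U$ there is $R$ with the following property. For every $x=(u,s)\in X$ there is $\gamma\in\Gamma$ such that
\[
D(u,\gamma u_0)<\tfrac12\qquad\text{and}\qquad \gamma u_1,\dots,\gamma u_N\in B^u(x,R).
\]
\end{lemma}

\begin{proof}
By invariance we may assume $x\in K$. The orbit of $u_0$ is dense and $D$ is continuous, so finitely many elements $\gamma$ suffice to achieve the first condition on all of $K$. Let $R$ bound $d_s(u,\gamma u_i)$ for these $\gamma$ and all $(u,s)\in K$.
\end{proof}

We have no estimate for $R$. The point of the next argument is that none is needed.

\begin{lemma}\label{count}
Every closed ball of radius $2$ in $Y$ is totally bounded.
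\end{lemma}

\begin{proof}
Fix $u_0\in U$ and $\varepsilon>0$. Choose an integer $L\ge1$ with $3\sum_{j\ge1}\theta^{-jL}\le\varepsilon/4$. Suppose that $u_1,\dots,u_N$ satisfy $D(u_0,u_i)\le2$, and $D(u_i,u_j)\ge\varepsilon$ for $i\ne j$. We show that $N\le N_0^L$.

Let $R$ be given by Lemma \ref{copy}. Fix $s\in S$ and $v_\emptyset\in U$. We define a point $v_w\in U$ for each finite word $w$ in the letters $1,\dots,N$. If $w$ has length $k$, apply Lemma \ref{copy} at $F^{kL}(v_w,s)$ and put $v_{wi}=F^{-kL}\gamma u_i$. Then
\begin{gather*}
d_s(v_w,v_{wi})\le R\lambda^{-kL},\qquad D(v_w,v_{wi})\le3\theta^{-kL},\\
D(v_{wi},v_{wj})\ge\varepsilon\theta^{-kL}\quad(i\ne j).
\end{gather*}
By the first inequality, all the points $v_w$ lie in a set of $d_s$-diameter at most $\lambda^m$, for some integer $m\ge0$. By the other two and the choice of $L$, distinct words $w,w'$ of length $n$ satisfy
\[
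D(v_w,v_{w'})\ge\tfrac12\varepsilon\theta^{-nL}.
\]

By (P1) and invariance, $D$ is bounded by a constant $C$ on all pairs with $d_t(u,u')\le1$ for some $t\in S$. By (P2), a set of $d_s$-diameter at most $\lambda^{-k}$ therefore has $D$-diameter at most $C\theta^{-k}$. Choose $m_0\ge0$ with $C\theta^{-m_0}<\varepsilon/2$. Then a set of $d_s$-diameter at most $\lambda^{-m_0-nL}$ contains $v_w$ for at most one word $w$ of length $n$. Lemma \ref{basic}(b) gives
\[
N^n\le N_0^{\,m+m_0+nL}.
\]
Take $n$-th roots and let $n\to\infty$.
\end{proof}

\begin{proposition}\label{open}
There is $R_1$ such that, for all $x=(u,s)\in X$ and $k\in\Z$, the set $\pi(B^u(x,R_1\lambda^k))$ contains the closed ball of radius $\theta^k$ about $\pi(u)$. In particular $\pi$ is open, and $Y$ is proper, connected and locally connected. The closure of the image of $\Gamma$ in $\Iso(Y)$ acts transitively on $Y$.
\end{proposition}

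\begin{proof}
Fix $u_0\in U$. By Lemma \ref{count} there are $u_1,\dots,u_N$ whose images are $\theta^{-1}$-dense in the ball of radius $2$ about $\pi(u_0)$. Let $R$ be given by Lemma \ref{copy}. If $x=(u,s)$ and $y\in Y$ satisfy $D(\pi(u),y)\le1$, then $\gamma^{-1}y$ lies in that ball. So some $u'=\gamma u_i\in B^u(x,R)$ satisfies $D(\pi(u'),y)\le\theta^{-1}$.

Repeating this after applying $F,F^2,\dots$, we obtain points $u^{(0)}=u,u^{(1)},\dots$ with
\[
d_s(u^{(j)},u^{(j+1)})\le R\lambda^{-j},\qquad D(\pi(u^{(j)}),y)\le\theta^{-j}.
\]
They converge to a preimage of $y$ in $B^u(x,R_1)$, where $R_1=R\sum_{j\ge0}\lambda^{-j}$. This proves the first claim for $k=0$, and the other cases follow by applying $F^k$.

Hence $\pi$ is open and closed balls of $Y$ are compact. As an open continuous image of $U$, the space $Y$ is connected and locally connected. The $\Gamma$-orbits in $Y$ are dense, so the Arzel\`a--Ascoli theorem gives transitivity.
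\end{proof}

Since $F$ induces a dilation of $Y$, the following theorem applies. It rests on the solution of Hilbert's fifth problem.

\begin{theorem}[{\cite[Theorem D]{cklno}, \cite{kl17}; see also \cite[Theorem 9.2.1]{led}}]\label{lie}
Let $Y$ be a connected, locally connected, locally compact metric space with a transitive isometry group. Suppose that some bijection of $Y$ multiplies distances by a constant $\theta>1$. Then $Y$ is isometric to a simply connected nilpotent Lie group with a compatible left-invariant metric. Its isometries and dilations are affine maps, and $\Iso(Y)$ is a Lie group.
\end{theorem}

\section{Linear representations}

We need to show that the rotational part of the action of $\Gamma$ on $Y$ is finite, and that $\phi$ is hyperbolic on first homology. Both facts come from finding an unstable leaf and a stable leaf on which suitable functions are bounded, and then using that the two leaves meet. The leaves are found by an argument in the spirit of ergodic optimization.

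\begin{lemma}\label{drift}
Let $\mathcal B$ be a nonempty set of continuous real functions on $X$. Assume that:
\begin{itemize}
\item $\mathcal B$ is invariant under adding constants and under $b\mapsto b\circ\gamma$ for $\gamma\in\Gamma$;
\item $\mathcal B$ is compact modulo constants, in the compact-open topology;
\item there is $L$ such that, for each $b\in\mathcal B$, each of $b\circ F$ and $b\circ F^{-1}$ is within uniform distance $L$ of an element of $\mathcal B$.
\end{itemize}
Then some element of $\mathcal B$ is bounded above on some unstable leaf, and some element is bounded above on some stable leaf.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat unstable leaves. Suppose the claim fails. For every $b\in\mathcal B$ and $x=(u,s)$ there is then a point $x'=(u',s)$ with $b(x')>b(x)+2L+1$. For fixed $u'$ this is an open condition on $(b,x)$. By compactness and invariance, we can always take $u'\in B^u(x,R)$ for a single constant $R$.

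Start with any $b_0$ and $x_0$. Given $b_k$ and $x_k$, choose $x_k'$ as above, put $x_{k+1}=Fx_k'$, and choose $b_{k+1}\in\mathcal B$ within $L$ of $b_k\circ F^{-1}$. Then
\[
b_k(x_k)\ge b_0(x_0)+k(L+1),\qquad |b_k-b_0\circ F^{-k}|\le kL.
\]
So $b_0(F^{-k}x_k)\ge b_0(x_0)+k$. But the points $F^{-k}x_k$ lie on the unstable leaf of $x_0$, within distance $R\sum_{j\ge0}\lambda^{-j}$ of $x_0$. This contradicts the continuity of $b_0$.
\end{proof}

Fix a compactly supported continuous function $\chi\ge0$ on $X$ with $\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}x)=1$.

\begin{proposition}\label{linear}
\begin{enumerate}[(a)]
\item Let $G$ act linearly on a finite-dimensional vector space $V$ over a local field. Then all eigenvalues of elements of $\Gamma$ have absolute value one.
\item The action of $\phi$ on $\operatorname{Hom}(\Gamma,\C)$ has no eigenvalue of modulus one.
\end{enumerate}
\end{proposition}

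\begin{proof}
(a) Passing to composition factors, we may assume that $G$ acts irreducibly. Fix a norm on $V$. For $v\ne0$ put
\[
b_v(x)=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}x)\log\|\gamma^{-1}v\|.
\]
Then $b_v\circ\gamma=b_{\gamma^{-1}v}$. For $x$ in a given compact set, $b_v(\gamma x)-\log\|\gamma^{-1}v\|$ is bounded uniformly in $x$, $\gamma$ and $v$. Applying this on $K\cup FK\cup F^{-1}K$, we see that $b_v\circ F^{\pm1}-b_{F^{\mp1}v}$ is bounded uniformly in $v$. The projective space of $V$ is compact, so Lemma \ref{drift} applies to the functions $b_v+\text{const}$.

Thus there are vectors $v\ne0$ for which $b_v$ is bounded above on some unstable leaf. They form a $G$-invariant set, so they span $V$. In the same way, with the dual representation and the dual norm, $V^*$ is spanned by covectors $\xi$ for which $b_\xi$ is bounded above on some stable leaf.

Suppose that $b_v\le C$ on the unstable leaf $W$ and $b_\xi\le C$ on the stable leaf $W'$. For $\gamma\in\Gamma$ we have $b_{\gamma v}\le C$ on $\gamma W$. The pairing of $V^*$ and $V$ is invariant, so at the point $z=\gamma W\cap W'$ we get
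\[
\log|\xi(\gamma v)|\le b_\xi(z)+b_{\gamma v}(z)\le2C.
\]
Hence all matrix coefficients are bounded on $\Gamma$, which proves (a).

(b) Suppose that $\psi\in\operatorname{Hom}(\Gamma,\C)$ satisfies $\psi\circ\phi=\alpha\psi$ with $|\alpha|=1$. Put $\Psi(x)=\sum_\gamma\chi(\gamma^{-1}x)\psi(\gamma)$. Then $\Psi\circ\gamma=\Psi+\psi(\gamma)$. The function $\Psi\circ F-\alpha\Psi$ is $\Gamma$-invariant, hence bounded.

Let $Z$ be the set of unit complex numbers $\zeta$ such that $\re(\zeta\Psi)$ is bounded above on some unstable leaf. It is invariant under multiplication by $\alpha^{\pm1}$. It is also closed. Indeed, let $\zeta_j\to\zeta$ with $\zeta_j\in Z$. Choose $x_j$ at which $\re(\zeta_j\Psi)$ is within $1$ of its supremum over the unstable leaf of $x_j$. After translating by $\Gamma$ and passing to a subsequence, $x_j$ converges to a point $x$. Then $\re(\zeta\Psi)\le\re(\zeta\Psi(x))+1$ on the unstable leaf of $x$.

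So $Z$ is a union of cosets of the closed group generated by $\alpha$. Lemma \ref{drift} applies to the functions $\re(\zeta\Psi)+\text{const}$ with $\zeta$ in any given coset. Hence $Z$ meets every coset, and $Z$ is the whole circle. The same holds for stable leaves.

For each $\zeta$ there are therefore an unstable leaf $W$ and a stable leaf $W'$ with $\re(\zeta\Psi)\le C$ on $W$ and $\re(\zeta\Psi)\ge-C$ on $W'$. Evaluating at $\gamma W\cap W'$ gives $\re(\zeta\psi(\gamma))\ge-2C$ for all $\gamma\in\Gamma$. A homomorphism to $\R$ that is bounded below vanishes, so $\psi=0$.
\end{proof}

\begin{corollary}\label{indicable}
If $\mu_+>1$ or $\mu_->1$, then some finite index subgroup of $\Gamma$ has infinite abelianization.
\end{corollary}

\begin{proof}
Passing to the inverse system if necessary, assume $\mu_+>1$. By Section 3, $G$ acts by affine maps on a nontrivial simply connected nilpotent Lie group $Y$, and $\Gamma$ acts by isometries with dense orbits. This induces an affine action on the vector space $V=Y/[Y,Y]\ne0$. Let $\ell:G\to\GL(V)$ be its linear part. Left translations are isometries, so $\ell(\Gamma)$ preserves the image of the closed unit ball about the identity of $Y$. This image is a compact neighborhood of $0$. Hence $\ell(\Gamma)$ is relatively compact, and its elements are semisimple.

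Suppose that an element of $\ell(\Gamma)$ has an eigenvalue $z$ that is not a root of unity. The field generated by $z$ and the matrix entries of $\ell(G)$ is finitely generated. By \cite[Lemma 4.1]{tit72} it embeds in a local field in which $|z|\ne1$. This contradicts Proposition \ref{linear}(a).

So $\ell(\Gamma)$ is a finitely generated linear torsion group, and it is finite by Schur's theorem. The finite index subgroup $\Gamma\cap\ker\ell$ acts on $V$ by translations. Its image is infinite, because $\Gamma$ has dense orbits.
\end{proof}

\section{The toral factor and its fibers}

In this section we assume that $\Gamma$ has infinite abelianization. Let $\tau:\Gamma\to\Lambda$ be the projection onto the abelianization modulo torsion. Let $E=\Lambda\otimes\R$, with a Euclidean norm, and let $A\in\GL(\Lambda)$ be induced by $\phi$. By Proposition \ref{linear}(b), $A$ is hyperbolic. Write $E=E^+\oplus E^-$ for the expanding and contracting subspaces. Both are nonzero, since $|\det A|=1$.

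We recall the semiconjugacy of Franks \cite{fra70}. Put $p_0(x)=\sum_\gamma\chi(\gamma^{-1}x)\tau(\gamma)$, with components $p_0^\pm$. The map $p_0\circ F-Ap_0$ is $\Gamma$-invariant, hence bounded. So the limits
\[
p^+=\lim_{n\to+\infty}A^{-n}p_0^+\circ F^n,\qquad p^-=\lim_{n\to+\infty}A^np_0^-\circ F^{-n}
\]
exist uniformly. The continuous map $p=p^++p^-$ satisfies
\[
p\circ\gamma=p+\tau(\gamma),\qquad p\circ F=Ap.
\]
If $x,x'$ lie on one stable leaf, then $A^n(p(x)-p(x'))$ is bounded for $n\ge0$, so $p^+(x)=p^+(x')$. We therefore regard $p^+$ as a map $U\to E^+$, and similarly $p^-$ as a map $S\to E^-$.

\begin{lemma}\label{monotone}
\begin{enumerate}[(a)]
\item $p^+$ is surjective, and the preimage of every open ball is connected.
\item For each $\varepsilon>0$ there is $\eta>0$ such that, for all $x=(u,s)$, the set $p^+(B^u(x,\varepsilon))$ contains the closed ball of radius $\eta$ about $p^+(u)$.
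\end{enumerate}
\end{lemma}

\begin{proof}
Take $\theta>1$ smaller than the moduli of the eigenvalues of $A|_{E^+}$. Then
\[
\delta(v,w)=\sum_{n\in\Z}\theta^{-n}\min\{1,|A^n(v-w)|\}
\]
is a compatible translation-invariant metric on $E^+$, which $A$ multiplies by $\theta$. Define
\[
D(u,u')=\inf\{\diam_\delta p^+(Q): Q\subset U\text{ connected},\ u,u'\in Q\}.
\]
Since $U$ is connected and locally connected, $D$ is a finite and continuous pseudo-metric. It is $\Gamma$-invariant and $F$ multiplies it by $\theta$. It is nonzero because $D(u,u')\ge\delta(p^+u,p^+u')$. So Section 3 applies to $D$ and its quotient $\pi:U\to Y$. We have $p^+=q\circ\pi$ for a $1$-Lipschitz map $q:Y\to(E^+,\delta)$.

Open $D$-balls in $U$ are connected, by the definition of $D$. Hence the $\pi$-preimage of a connected open subset of $Y$ is connected, and open balls in $Y$ are connected. Let $Q$ be a connected subset of a fiber of $q$. The preimage of its open $r$-neighborhood is connected, and its image under $p^+$ has $\delta$-diameter at most $2r$. So $\diam_D Q\le2r$ for every $r>0$. The fibers of $q$ are therefore totally disconnected.

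Let $H$ be the closure of the image of $\Gamma$ in $\Iso(Y)$. By Proposition \ref{open} and Theorem \ref{lie}, it is a Lie group acting transitively on $Y$. As $Y$ is connected, its identity component $H^0$ is also transitive. For $h\in H$ the difference $q\circ h-q$ is a constant $t(h)$, because this holds on $\Gamma$. The map $t:H\to E^+$ is a continuous homomorphism.

Fix $y\in Y$. The set $q(Y)-q(y)=t(H^0)$ is a linear subspace containing the projection of $\Lambda$, so it equals $E^+$. Thus $q$ is identified with the bundle projection $H/H_y\to H/\ker t$. Its fiber is a totally disconnected manifold, so $q$ is a covering. Since $E^+$ is simply connected, $q$ is a homeomorphism. This proves (a).

For each $r>0$, the set $q(B_Y(y,r))-q(y)$ is a neighborhood of $0$. It is independent of $y$, by equivariance under $H$. So (b) follows from Proposition \ref{open}.
\end{proof}

\begin{lemma}\label{eigen}
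Every eigenvalue of $A|_{E^+}$ has modulus at least $\lambda$.
\end{lemma}

\begin{proof}
Let $\beta>1$ be the modulus of an eigenvalue, and choose $v\in E^+\setminus\{0\}$ with $|A^nv|\le C\beta^n$ for $n\ge0$. Take $\eta$ from Lemma \ref{monotone}(b) for $\varepsilon=1$. Conjugating by $F^n$, we see that from any point we can change $p^+$ by any vector $w$ with $|A^nw|\le\eta$, moving a distance at most $\lambda^{-n}$ along the unstable leaf.

Cut $v$ into $\lceil C\beta^n/\eta\rceil$ equal parts. We can then change $p^+$ by $v$, from a fixed starting point, within distance $\lceil C\beta^n/\eta\rceil\lambda^{-n}$. If $\beta<\lambda$ this tends to zero, contradicting the continuity of $p^+$.
\end{proof}

\begin{lemma}\label{fibers}
The fibers of $p^+$ and $p^-$ are connected and locally connected.
\end{lemma}

\begin{proof}
By passing to the inverse system, it suffices to treat $p^+$. We claim that there is $N\ge2$ with the following property. If $p^+(u)=p^+(u')$ and $d_s(u,u')\le1$, then $u$ and $u'$ are joined in their fiber by a chain of $N$ steps, each of $d_s$-length at most $\lambda^{-1}$.

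Put $\varepsilon=1/(3\lambda)$ and take $\eta$ from Lemma \ref{monotone}(b). By Lemma \ref{monotone}(a), $u$ and $u'$ are joined by a chain with steps shorter than $\varepsilon$ inside $\{|p^+-p^+(u)|<\eta\}$. The same intermediate points work for all nearby triples $(u,u',s)$. The triples under consideration form a compact set modulo $\Gamma$, so the number of steps is uniformly bounded. By the choice of $\eta$, each intermediate point can be moved into the fiber of $u$ by a distance at most $\varepsilon$. This proves the claim.

By (P2) the claim holds at every scale $\lambda^k$. Refine the chain repeatedly. At stage $k$ it has $N^k$ steps of length at most $\lambda^{-k}$. All points inserted later into one such step lie within $N\sum_{j>k}\lambda^{-j}$ of its initial point. So the chains converge to a path in the fiber, of diameter at most $C=2N/(\lambda-1)$.

Rescaling, any two points of a fiber at $d_s$-distance at most $\lambda^k$ are joined in the fiber by a path of diameter at most $C\lambda^k$. The lemma follows.
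\end{proof}

Let $c\in E$ represent a fixed point of $A^n$ on the torus $E/\Lambda$, where $n\ge1$. Choose $\gamma\in\Gamma$ with $A^nc+\tau(\gamma)=c$. The set $X_c=p^{-1}(c)$ is the product of a fiber of $p^+$ and a fiber of $p^-$. It is invariant under $\ker\tau$ and under $F_c=\gamma F^n$, and $F_c$ normalizes $\ker\tau$. The action of $\ker\tau$ on $X_c$ is cocompact, because the elements $g\in\Gamma$ with $gK\cap X_c\ne\emptyset$ lie in finitely many cosets of $\ker\tau$.

By Lemma \ref{fibers}, these data and the restricted metrics form a product system $\X_c$, with factor $\lambda^n$. We call it a \textit{periodic fiber}. Its quotient map is conjugate to the restriction of $f^n$ to a fiber of $X/\Gamma\to E/\Lambda$.

The quantity that decreases in our induction is
\[
e(\X)=h_{\mathrm{top}}(f)/\log\lambda\in[0,\infty).
\]
It does not change when $\Gamma$ is replaced by a $\phi$-invariant subgroup of finite index.

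\begin{lemma}\label{drop}
Some periodic fiber satisfies $e(\X_c)\le e(\X)-\frac12$.
\end{lemma}

\begin{proof}
Let $h=h_{\mathrm{top}}(f)$. Recall that the entropy of an expansive homeomorphism equals its entropy with respect to any generating open cover \cite[Theorem 7.11]{wal82}. Let $\mathcal U$ be a finite generating open cover of $X/\Gamma$. Take it so fine that the images of its members in $E/\Lambda$ have diameter less than an expansivity constant of $A$. The cover $\bigvee_{i=0}^{n-1}f^{-i}\mathcal U$ has a subcover with $e^{nh+o(n)}$ members. Each member meets at most one of the fibers over the fixed points of $A^n$.

There are $|\det(A^n-I)|$ such fixed points, and by Lemma \ref{eigen} this is at least a positive constant times $\lambda^n$. So one of these fibers is covered by at most $\lambda^{-n}e^{nh+o(n)}$ members. They form a generating cover for $f^n$ on that fiber. Its entropy is therefore at most $n(h-\log\lambda)+o(n)$. Divide by $\log\lambda^n$ and take $n$ large.
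\end{proof}

\section{Proof of Theorem \ref{main}}

A \textit{subsystem} of $\X$ is obtained by finitely many operations, possibly none, of two kinds: passing to a $\phi$-invariant subgroup of finite index, and passing to a periodic fiber. Call a product system \textit{slow} if its group is infinite and every finite index subgroup has finite abelianization. By Corollary \ref{indicable}, a slow system has $\mu_+=\mu_-=1$.

\begin{lemma}\label{nilpotent}
If the group $\Gamma$ of a product system is virtually polycyclic, then it is virtually nilpotent.
\end{lemma}

\begin{proof}
The group $G$ is virtually polycyclic, so it embeds in some $\GL(m,\Z)$ by the Auslander--Swan theorem \cite[Chapter 5]{seg83}. By Proposition \ref{linear}(a), all complex eigenvalues of elements of $\Gamma$ have modulus one. Let $\gamma\in\Gamma$ be congruent to the identity modulo $3$, and let $z$ be an eigenvalue of $\gamma$. Then $(z-1)/3$ is an algebraic integer whose conjugates all have modulus at most $2/3$. Hence $z=1$. So a finite index subgroup of $\Gamma$ is unipotent, and it is nilpotent by Kolchin's theorem.
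\end{proof}

For Anosov diffeomorphisms, this lemma is close to a theorem of Hirsch \cite{hir71}.

\begin{proposition}\label{induction}
If a product system has no slow subsystem, then its group is virtually nilpotent.
\end{proposition}

\begin{proof}
We argue by strong induction on the nonnegative integer $\lfloor2e(\X)\rfloor$. If $\Gamma$ is finite there is nothing to prove. Otherwise, since $\X$ is not slow, some finite index subgroup has infinite abelianization. It contains a characteristic finite index subgroup of $\Gamma$, which also has infinite abelianization. So we may assume that $\Gamma$ itself does.

By Lemma \ref{drop}, there is a periodic fiber $\X_c$ with $\lfloor2e(\X_c)\rfloor<\lfloor2e(\X)\rfloor$. It has no slow subsystem. By induction its group $\ker\tau$, which is finitely generated, is virtually nilpotent. Since $\Gamma/\ker\tau=\Lambda$, the group $\Gamma$ is virtually polycyclic. Now apply Lemma \ref{nilpotent}.
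\end{proof}

We return to an Anosov diffeomorphism $f$ of $M$.

\begin{proof}[Proof of Theorem \ref{dichotomy}]
By Theorem \ref{known}(a), $\pi_1(M)$ is not virtually nilpotent. By Lemma \ref{anosov} and Proposition \ref{induction}, there is a slow subsystem. Its space is a closed product subset $X'=U'\times S'$ of $\widetilde M$. Its group is a finitely generated subgroup $\Delta\le\pi_1(M)$, and its map is the restriction of a lift $F$ of a positive power of $f$ that normalizes $\Delta$. Property (i) holds by definition.

Let $\rho$ and $a_n$ refer to this subsystem, so that $a_n=e^{o(|n|)}$. Fix $x\in X'$ and $\gamma\in\Delta$. By \eqref{lip},
\[
\rho(x,F^n\gamma F^{-n}x)\le2\rho(x,F^nx)+\rho(F^nx,F^n\gamma x)\le C\sum_{|j|\le|n|}a_j,
\]
where $C$ does not depend on $n$. This gives (ii).

The infinite group $\Delta$ acts freely on $U'$ by Lemma \ref{basic}(a). So there are distinct points $x,x'$ on one unstable leaf of $X'$. Since $\Delta$ acts on $\widetilde M$ by isometries, $\dist\le C(\rho+1)$ on $X'\times X'$ for some $C$. Now (iii) follows from \eqref{lip}.
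\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $f$ has global product structure and is not algebraic. Take $\Delta$ and a lift $F$ of $f^m$ as in Theorem \ref{dichotomy}. Then (i) contradicts (4). For $\gamma\in\Delta\setminus\{1\}$, (ii) gives $\|f_*^{mn}\gamma\|\le e^{o(|n|)}$. Since $f$ and $f^{-1}$ are Lipschitz, $\gamma$ is not stretched exponentially, contradicting (2). Finally, $\dist_u(F^nx,F^nx')$ grows exponentially, so (iii) contradicts (3). Thus each of (2), (3) and (4) implies (1).

Conversely, let $f$ be algebraic. It has global product structure, and Theorem \ref{known}(b) gives (3). Its fundamental group is virtually nilpotent, which gives (4).

For (2), let $N$ be the nilpotent Lie group covering the infranilmanifold and $\Phi$ its hyperbolic automorphism. The group $\pi_1(M)$ is torsion-free and contains a lattice of $N$ as a normal subgroup of finite index. Given $\gamma\ne1$, choose $k\ge1$ with $\gamma^k$ in this lattice. Let $N_i$ be the last term of the lower central series containing $\gamma^k$, and let $v\ne0$ be the image of $\gamma^k$ in $N_i/N_{i+1}$.

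Conjugation by $\pi_1(M)$ acts on $N_i/N_{i+1}$ through a finite group. The norm of the image of a lattice element of $N_i$ is bounded by a polynomial in its word length. Since $|\Phi^nv|$ grows exponentially in at least one direction of time, so does the least word length of a conjugate of $f_*^n\gamma^k$. Hence so does $\|f_*^n\gamma^k\|$, which is at most $k\|f_*^n\gamma\|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
Replacing $f$ by its inverse if necessary, we may assume that $U$ is a plane. If some class is stretched exponentially, then $\mu_+>1$ or $\mu_->1$ by \eqref{lip}. So under either hypothesis, using Corollary \ref{indicable} for the first, we may pass to a characteristic finite index subgroup $\Gamma$ with infinite abelianization. Section 5 then applies.

The fibers of $p^+$ are uncountably many disjoint subsets of the plane. By Moore's theorem \cite{moo28}, the plane does not contain uncountably many disjoint simple triods, so some fiber $J$ contains none. It is connected, locally connected and locally compact. Hence it is a point or a connected one-dimensional manifold, possibly with boundary.

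The group $\ker\tau$ preserves $J$, and it acts freely on $J$ by Lemma \ref{basic}(a). If $J$ is a point, a compact interval or a half-line, then $\ker\tau$ is trivial. If $J$ is a line or a circle, then $\ker\tau$ is abelian by H\"older's theorem. It is finitely generated, being the group of the periodic fiber $\X_0$. So $\Gamma$ is polycyclic, and we conclude by Lemma \ref{nilpotent} and Theorem \ref{known}(a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{bri77} M.~Brin, \emph{Nonwandering points of Anosov diffeomorphisms}, Ast\'erisque \textbf{49} (1977), 11--18.

\bibitem{bm81} M.~Brin and A.~Manning, \emph{Anosov diffeomorphisms with pinched spectrum}, Dynamical Systems and Turbulence (Warwick 1980), Lecture Notes in Math. 898, Springer, 1981, 48--53.

\bibitem{cklno} M.~G. Cowling, V.~Kivioja, E.~Le Donne, S.~Nicolussi Golo and A.~Ottazzi, \emph{From homogeneous metric spaces to Lie groups}, arXiv:1705.09648.

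\bibitem{fra70} J.~Franks, \emph{Anosov diffeomorphisms}, Global Analysis, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 61--93.

\bibitem{gro81} M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981), 53--73.

\bibitem{ham14} A.~Hammerlindl, \emph{Polynomial global product structure}, Proc. Amer. Math. Soc. \textbf{142} (2014); arXiv:1203.5319.

\bibitem{hir71} M.~W. Hirsch, \emph{Anosov maps, polycyclic groups and homology}, Topology \textbf{10} (1971), 177--183.

\bibitem{ks03} B.~Kalinin and V.~Sadovskaya, \emph{On local and global rigidity of quasi-conformal Anosov diffeomorphisms}, J. Inst. Math. Jussieu \textbf{2} (2003), 567--582.

\bibitem{kl17} V.~Kivioja and E.~Le Donne, \emph{Isometries of nilpotent metric groups}, J. \'Ec. polytech. Math. \textbf{4} (2017); arXiv:1601.08172.

\bibitem{led} E.~Le Donne, \emph{Metric Lie groups. Carnot-Carath\'eodory spaces from the homogeneous viewpoint}, arXiv:2410.07291.

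\bibitem{moo28} R.~L. Moore, \emph{Concerning triods in the plane and the junction points of plane continua}, Proc. Nat. Acad. Sci. USA \textbf{14} (1928), 85--88.

\bibitem{nek20} V.~Nekrashevych, \emph{Locally connected Smale spaces, pinched spectrum, and infra-nilmanifolds}, Adv. Math. \textbf{374} (2020); arXiv:1210.7383.

\bibitem{new70} S.~E. Newhouse, \emph{On codimension one Anosov diffeomorphisms}, Amer. J. Math. \textbf{92} (1970), 761--770.

\bibitem{pau97} F.~Paulin, \emph{Sur les automorphismes ext\'erieurs des groupes hyperboliques}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 147--167.

\bibitem{seg83} D.~Segal, \emph{Polycyclic Groups}, Cambridge University Press, 1983.

\bibitem{tit72} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem{wal82} P.~Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\bibitem{zha23} J.~Zhang, \emph{On the global product structure for uniformly quasiconformal Anosov diffeomorphisms}, arXiv:2311.00251.

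\end{thebibliography}

\end{document}
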